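\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\calA}{\mathscr{A}}
\newcommand{\calD}{\mathscr{D}}
\newcommand{\calE}{\mathscr{E}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\calO}{\mathscr{O}}
\newcommand{\calT}{\mathscr{T}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
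\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}
\newtheorem*{teo*}{Theorem}
\newtheorem*{exa*}{Example}
\numberwithin{equation}{section}

\title[Existence and Levi conditions for elliptic systems]{Existence, extension and Levi conditions for overdetermined elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the existence theorem of Ehrenpreis, Malgrange and Palamodov from convex domains to strictly pseudoconvex ones, for every overdetermined elliptic system with constant coefficients. Pseudoconvexity is read on the conormal directions of the characteristic variety, which may be singular, reducible or multiple. On such a domain the compatibility complex has finite dimensional cohomology, and it is exact if and only if an explicit range of Betti numbers vanishes. For homogeneous systems, our condition characterizes the domains on which finiteness is stable under $C^2$ perturbations. We also prove a local extension theorem of Hartogs--Lewy type, and deduce that an $\HH$-convex domain of $\HH^n$ need not be a domain of $\HH$-holomorphy.
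\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The purpose of this paper is to carry pseudoconvexity, and the existence theorem that goes with it, from the Cauchy--Riemann equations to an arbitrary overdetermined elliptic system with constant coefficients.

The question is prompted by quaternionic analysis. Maggesi, Pertici and Tomassini~\cite{MPT} derive their jump and extension theorems from the solvability of the Cauchy--Riemann--Fueter system on convex domains. They point out the lack of existence results on other domains, and they ask whether an $\HH$-convex domain is a domain of $\HH$-holomorphy. The convexity hypothesis is inherited from the theorem of Ehrenpreis, Malgrange and Palamodov~\cite{Eh,Ma,Pa}, which treats all systems alike. The underlying problem, going back to Andreotti and Nacinovich~\cite{AN}, is to find the convexity that belongs to a given system.

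The paper has four sections and an appendix.

In Section~\ref{Ge} we attach to a system $M$ in $\RR^N$ the cohomology $H^j(\Omega,M)$ of its compatibility complex, its projective dimension $\ell$, and a chain of cones $V_0\supset\dots\supset V_\ell$, where $V_0$ is the characteristic variety. Each cone determines certain complex subspaces of the complexified tangent space of a hypersurface, its \emph{Levi planes}. A boundary is \emph{strictly $q$-pseudoconvex for $M$} if, for every $k>q$, its second fundamental form has at least $k-q$ positive eigenvalues on the Levi planes of $V_k$. For $\overline\partial$ this is the classical notion. The section ends with a review of earlier work.

Section~\ref{Ra} contains the analytic core. A Radon transform moves the system to $\RR^N\times\PP^{N-1}$. There a small perturbation, built stratum by stratum along the characteristic variety, brings us within reach of the local lemma of Andreotti and Grauert. In Section~\ref{Ex} we draw the consequences. The main one is Theorem~\ref{main}, which for bounded domains reads as follows.

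\begin{teo*}
Let $M$ be an elliptic system, $q\ge1$, and $\Omega\Subset\RR^N$ a domain with smooth boundary, strictly $q$-pseudoconvex for $M$. Then $H^j(\Omega,M)$ is finite dimensional for $j\ge q$. All these spaces vanish if and only if
\[
H^a(\Omega,\CC)=0\qquad\text{for }a\ge N-\ell+q,
\]
and this condition holds automatically when $V_\ell\ne\{0\}$.
\end{teo*}

Nothing is assumed about the singularities or multiplicities of the characteristic variety, or about lower order terms. The condition $V_\ell\neq\{0\}$ holds for every Cohen--Macaulay system with $V_0\ne\{0\}$, so these systems are solvable on all their strictly pseudoconvex domains. In the same section we prove a local extension theorem (Theorem~\ref{ext}) and use it to answer the question of~\cite{MPT} in the negative (Corollary~\ref{CT}).

In Section~\ref{Ne} we show that the Levi condition is the right one (Theorem~\ref{nec}).

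\begin{teo*}
Let $M$ be a homogeneous elliptic system. A smoothly bounded domain is strictly $q$-pseudoconvex for $M$ if and only if $H^j(\Omega',M)$ is finite dimensional for all $j\ge q$ and all domains $\Omega'$ sufficiently close to it in the $C^2$ topology.
\end{teo*}

We do not decide the borderline case of an individual weakly pseudoconvex boundary, and we prove necessity only for homogeneous systems. The Appendix works out the system in two octonionic variables, whose characteristic variety is singular.

\section{Generalities}\label{Ge}

\subsection{Systems and characteristic cones}

Let $N\ge2$ and $R=\CC[\zeta_1,\dots,\zeta_N]$. We let $\zeta_j$ act as $\partial/\partial x_j$ on the sheaves $\calA\subset\calE\subset\calD'$ of real analytic functions, smooth functions and distributions on $\RR^N$. As usual, $\calD(\Omega)$ and $\calE'(\Omega)$ are the spaces of smooth functions and of distributions with compact support. We write $v\cdot w=\sum v_jw_j$ on $\CC^N$, and $\CC_\zeta$ for the residue field of $R$ at $\zeta$.

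A \emph{system} is a nonzero finitely generated $R$-module $M$. A finite free resolution $F_\bullet$ of $M$ gives the compatibility complex $\Hom_R(F_\bullet,\calE(\Omega))$,
\[
\calE(\Omega)^{b_0}\xrightarrow{\,P_0\,}\calE(\Omega)^{b_1}\xrightarrow{\,P_1\,}\calE(\Omega)^{b_2}\longrightarrow\cdots,
\]
with cohomology $H^j(\Omega,M)=\Ext^j_R(M,\calE(\Omega))$. Thus $H^1(\Omega,M)=0$ means that $P_0u=f$ is solvable whenever $P_1f=0$.

Let $\ell$ be the projective dimension of $M$, and for $0\le k\le\ell$ put
\[
A_k=\{\zeta\in\CC^N:\Ext^k_R(M,\CC_\zeta)\ne0\}.
\]
This is the set where the local projective dimension is at least $k$. It is a nonempty algebraic set of codimension at least $k$, it contains $\supp\Ext^k_R(M,R)$, and $A_0=\supp M$. Let $V_k$ be its asymptotic cone, that is, the common zero set of the principal parts of the polynomials vanishing on $A_k$. For $k>\ell$ we put $V_k=\varnothing$. The cone $V_0$ is the \emph{characteristic variety} of $M$.

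The system is \emph{homogeneous} if $M$ is graded; then $V_k=A_k$. It is \emph{Cohen--Macaulay} if $\ell$ is the codimension of $\supp M$; then $V_0=\dots=V_\ell$.

An algebraic cone is \emph{elliptic} if it contains no real point except $0$, and $M$ is \emph{elliptic} if $V_0$ is. In that case $M$ is annihilated by an elliptic polynomial $\Lambda$: take $\sum p_i\bar p_i$ for suitable $p_i$ of equal degree in the annihilator. Now $\Lambda$ acts bijectively on $\calE/\calA$ and on $\calD'/\calA$, and it is homotopic to zero on $C=\Hom_R(F_\bullet,R)$. Hence
\begin{equation}\label{qis}
C\otimes_R\calA\longrightarrow C\otimes_R\calE\longrightarrow C\otimes_R\calD'\quad\text{are quasi-isomorphisms.}
\end{equation}
The same holds for any bounded complex $C$ of finite free modules on which $\Lambda$ is homotopic to zero.

\subsection{Levi planes and pseudoconvexity}

Let $W\ne\{0\}$ be an irreducible elliptic cone of codimension $c$. We call a smooth point $\zeta\ne0$ of $W$ \emph{transversal} if $\RE\zeta\notin T_\zeta W$. At such a point the space
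\[
\Pi_\zeta=\{w\in\CC^N: w\cdot v=0\text{ for all }v\in T_\zeta W,\ \ w\cdot\RE\zeta=0\}
\]
has dimension $c-1$.

\begin{lem}
The transversal points are dense in $W$.
\end{lem}
\begin{proof}
We always have $\zeta\in T_\zeta W$. If the lemma fails, then $\bar\zeta\cdot\nabla f(\zeta)=0$ on an open subset of $W$, for every $f$ vanishing on $W$. By polarization, $\bar\zeta'\cdot\nabla f(\zeta)=0$ for all $\zeta,\zeta'\in W$. So the conjugate cone $\overline W$ lies in $T_\zeta W$, and equals it by dimension. Then $W$ is linear and $W=\overline W$, which contradicts ellipticity.
\end{proof}

If $\zeta\neq0$ and $(\zeta,\Pi)$ is a limit of pairs $(\zeta_n,\Pi_{\zeta_n})$ with $\zeta_n$ transversal, we say that $\Pi$ is a \emph{Levi plane} of $W$ at $\zeta$. The Levi planes of a reducible elliptic cone $V$ are those of its components. The cone $\{0\}$ has none.

Let $\psi$ be a real smooth function. We regard its Hessian $\psi''$ as the Hermitian form $\sum\psi_{x_jx_k}w_j\bar w_k$ on $\CC^N$. For $r\ge0$, we say that $\psi$ is \emph{$r$-positive for $V$} at $x$ if $\nabla\psi(x)\ne0$ and $\psi''(x)$ has at least $r$ positive eigenvalues on each Levi plane of $V$ at each $\zeta\in V$ with $\RE\zeta=\nabla\psi(x)$. This depends only on the oriented level hypersurface through $x$.

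By ellipticity, the pairs $(\zeta,\Pi)$ with $|\RE\zeta|=1$ form a compact set. Therefore $r$-positivity is an open condition on $(\nabla\psi(x),\psi''(x))$.

For $q\ge1$, we say that $\psi$ is \emph{strictly $q$-pseudoconvex for $M$} at $x$ if it is $(k-q)$-positive for $V_k$ for every $k\ge q$. A smoothly bounded domain $\{\psi<0\}$ is strictly $q$-pseudoconvex if its defining function is so at all boundary points. We omit $q$ when $q=1$.

\begin{exa*}
For a Cohen--Macaulay system, strict pseudoconvexity means that $\psi''$ is positive definite on the Levi planes of the characteristic variety. For $\overline\partial$ in $\CC^n$, the only Levi plane is the space of tangential $(0,1)$-vectors. For a single elliptic equation there is no condition on $\psi''$. A function with positive definite Hessian is strictly pseudoconvex for every elliptic system away from its critical points, since the Levi planes of $V_k$ have dimension at least $k-1$.
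\end{exa*}

\subsection{Earlier results}

On convex open sets, $H^j(\Omega,M)=0$ for $j\ge1$ and every $M$~\cite{Eh,Ma,Pa}. For $\overline\partial$, finiteness on $q$-convex domains is due to Andreotti and Grauert~\cite{AG}, and its sharpness to Andreotti and Norguet~\cite{ANo}.

The closest general results are those of Kashiwara and Kawai~\cite{KK,Ka}. They prove finiteness theorems for elliptic systems, even with analytic coefficients, under conditions on the generalized Levi form of the tangential system. Their approach rests on the structure theory of~\cite{SKK}, which applies at regular points of the characteristic variety. Testing a Hessian on conormal vectors at complex characteristic points is also familiar from Carleman estimates~\cite[Chapter~VIII]{Ho}.

In quaternionic analysis, a Levi-type necessary condition for $\HH$-holomorphy was found by Pertici~\cite{Pe}. Wang~\cite{W1} solved the $k$-Cauchy--Fueter equation on $k$-pseudoconvex domains of $\RR^4$; the characterization expected in several variables is discussed in~\cite{W2}.

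We use sheaf cohomology as in~\cite{KS}. For a complex of sheaves $G$, a real function $\Psi$ and a point $p$, we denote by $\calH^i_\Psi(G)_p$ the stalk at $p$ of the local cohomology of $G$ with supports in $\{\Psi\le\Psi(p)\}$. We shall need two known facts about it.
\begin{itemize}
\item[(I)] If $G$ is the inverse image of a sheaf under a submersion, and the restriction of $\Psi$ to the fibre through $p$ is not critical at $p$, then $\calH^i_\Psi(G)_p=0$ for all $i$ \cite[Proposition~5.4.5]{KS}.
\item[(II)] If $\Psi$ is a smooth function on a complex manifold, $d\Psi(p)\ne0$, and the Levi form of $\Psi$ has at least $s$ positive eigenvalues on the complex tangent space of the level set at $p$, then $\calH^i_\Psi(\calO)_p=0$ for $i\le s$ \cite[Proposition~12, Th\'eor\`emes~9 and~10]{AG}.
\end{itemize}

\section{The Radon transform and the reduction of supports}\label{Ra}

\subsection{The Radon transform}

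Let $\PP=\PP^{N-1}(\CC)$, and let $\LL$ be the quotient of $\CC\times(\CC^N\setminus0)$ by scalar multiplication. Consider the maps
\[
\RR^N\xleftarrow{\ \pi\ }\RR^N\times\PP\xrightarrow{\ \mu\ }\LL,\qquad \pi(x,[\zeta])=x,\quad \mu(x,[\zeta])=[x\cdot\zeta,\zeta].
\]
Let $\calT_a$ be the inverse image under $\mu$ of the sheaf of holomorphic functions $f(t,\zeta)$ homogeneous of degree $a$, and put $\calT=\calT_{-N}$. We make $\calT$ a sheaf of $R$-modules by letting $\zeta_j$ act as $\zeta_j\partial_t$.

The next statement is a form of the Fantappi\`e--Martineau duality. For related uses of this transform see~\cite{DS,HP}.

\begin{pro}\label{radon}
We have $R\pi_*\calT\simeq\calA[1-N]$ in the derived category of sheaves of $R$-modules.
\end{pro}
\begin{proof}
Cover $\PP$ by the closed polydiscs $K_j=\{|\zeta_i|\le|\zeta_j|\text{ for all }i\}$, and put $K_J=\bigcap_{j\in J}K_j$. The intersection $K$ of all of them is a torus. The map $\pi$ is proper, and $\mu$ maps $\{x\}\times K_J$ homeomorphically onto a Stein compact set. Hence $R\pi_*\calT$ is represented by the \v Cech complex of the sheaves $\pi_*(\calT|_{\RR^N\times K_J})$. On its last term define the $R$-linear map to $\calA$
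\[
f\longmapsto(2\pi i)^{1-N}\int_Kf(x\cdot\zeta,\zeta)\,d\zeta_1\cdots d\zeta_{N-1}\qquad(\zeta_N=1).
\]
We show that it gives a quasi-isomorphism. By translation it is enough to work at $x=0$.

The stalk of index $J$ consists of the series $\sum c_\alpha t^m\zeta^\alpha$, where $\alpha\in\mathbb Z^N$, $m=-N-\sum\alpha_i\ge0$, $\alpha_i\ge0$ for $i\notin J$, and
\[
|c_\alpha|\le C^{m+1}\theta^{\sum|\alpha_i|}\quad\text{for some }C>0,\ \theta<1.
\]
The growth condition does not depend on $J$. So the complex splits according to the nonempty set $I=\{i:\alpha_i<0\}$. The summand of index $I$ has one copy of a fixed space for each $J\supset I$. Unless $I=\{1,\dots,N\}$, it is exact and the integral vanishes on it.

There remain the series $\sum_{\beta\in\mathbb N^N}c_\beta t^{|\beta|}\zeta^{-\beta-(1,\dots,1)}$ with $|c_\beta|\le C^{|\beta|+1}$. The integral sends such a series to $\sum c_\beta\frac{|\beta|!}{\beta!}x^\beta$, and this is a bijection onto $\calA_0$.
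\end{proof}

\subsection{The Levi form on \texorpdfstring{$\RR^N\times\PP$}{RN x P}}

Suppose that $[\zeta]$ is not a real point of $\PP$. Then $\mu$ is a submersion near $(x,[\zeta])$. There are local coordinates $(y,z)\in\RR^{N-2}\times\CC^N$ in which $\mu$ is the projection and $\calT$ is the sheaf of holomorphic functions of $z$. This sheaf is resolved by the smooth forms, or the currents, in $dy$ and $d\bar z$, with differential $\mathsf D=d_y+\overline\partial_z$.

Let $\Psi$ be a real smooth function with $\nabla_x\Psi\ne0$. We call the point \emph{characteristic} for $\Psi$ if $d_y\Psi=0$ there. This happens exactly when $[\zeta]$ has a representative, necessarily unique, with
\begin{equation}\label{rep}
\RE\zeta=\nabla_x\Psi.
\end{equation}
We always use this representative, and we identify $T_{[\zeta]}\PP$ with the Hermitian orthogonal of $\zeta$.

At a characteristic point, the \emph{Levi form} of $\Psi$ is $\calL_\Psi(\xi)=\xi\bar\xi\Psi$. Here $\xi$ runs over the constant complex combinations of $\partial/\partial y_j$ and $\partial/\partial\bar z_k$ that annihilate $\Psi$ at the point.

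Let $g(z)$ be any holomorphic function such that $\Psi-\RE g$ is critical at the point. Then $\calL_\Psi(\xi)$ is the value on $(\xi,\bar\xi)$ of the Hessian of $\Psi-\RE g$, so it can be computed in any coordinates. Take for $g$ the function $x\cdot\zeta$ plus a linear function on the affine chart of $\PP$, and write $\xi=w\cdot\partial_x+\bar v\cdot\partial_{\bar\zeta}$. We obtain
\begin{equation}\label{levi}
\calL_\Psi(w,\bar v)=\Psi_{xx}(w,\bar w)-\RE(w\cdot v)+2\RE\Psi_{x\zeta}(w,v)+\Psi_{\zeta\bar\zeta}(v,\bar v)
\end{equation}
on the space defined by
\begin{equation}\label{tang}
w\cdot\zeta=0,\qquad w\cdot\nabla_x\Psi+\overline{\Psi_\zeta\cdot v}=0.
\end{equation}

\begin{lem}\label{local}
Let $V$ be an elliptic cone, $X\subset\PP$ its projectivization, and $M'$ a system with characteristic variety contained in $V$. Let $F'_\bullet$ be a finite free resolution of $M'$ and $G=\Hom_R(F'_\bullet,\calT)$. Suppose that $\nabla_x\Psi\ne0$ at $p=(x,[\zeta])$. If $[\zeta]\in X$ and $p$ is characteristic, suppose also that $\calL_\Psi$ has at least $s$ positive eigenvalues at $p$. Then $\calH^i_\Psi(G)_p=0$ for $i\le s$.
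\end{lem}
\begin{proof}
First let $[\zeta]\notin X$. Some polynomial $P$ annihilating $M'$ has a principal part that does not vanish at $\zeta$. Near $\mu(p)$, the operator $P(\zeta\partial_t)$ is an ordinary differential operator in $t$ with invertible leading coefficient. So it is surjective on $\calT$, and its kernel is locally the inverse image of a sheaf on $\PP$. By (I), $P$ acts bijectively on all $\calH^i_\Psi(\calT)_p$, hence on all $\calH^i_\Psi(G)_p$. Since $P$ is homotopic to zero on $G$, the latter groups vanish.

Now let $[\zeta]\in X$. The terms of $G$ are sums of copies of $\calT$ in degrees $\ge0$, so it suffices to treat $\calT$. If $p$ is not characteristic, we apply (I) to $\mu$.

If $p$ is characteristic, consider the complex manifold $(\CC/i\mathbb Z)^{N-2}\times\CC^N$ and its proper projection $\varpi$ to the $(y,z)$-space, where $y$ is the real part of the first variable. The torus invariant part of the Dolbeault complex is, up to a rescaling, the $\mathsf D$-complex. By averaging, $\calT$ is therefore a direct summand of $R\varpi_*\calO$ near $p$. Along $\varpi^{-1}(p)$, the Levi form of $\Psi\circ\varpi$ on the complex tangent space is equivalent to $\calL_\Psi$. The conclusion follows from (II) and proper base change.
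\end{proof}

\subsection{Perturbation along the characteristic variety}

The Levi form of a function of $x$ alone vanishes on the fibres of $\pi$, and $r$-positivity says nothing about the directions transverse to $X$. The next proposition supplies the missing positive eigenvalues. It uses a perturbation that is uniformly small, although its Hessian is large. Gaining positivity across analytic strata from sums of squares is a device from the theory of $q$-complete spaces~\cite{Pt,De}.

\begin{pro}\label{pert}
Let $V$ and $X$ be as above, and let $\psi\in C^\infty(\Omega)$ be $r$-positive for $V$ on a compact set $S\subset\Omega$. For every $\delta_0>0$ there is a real $\Psi\in C^\infty(\Omega\times\PP)$ such that
\begin{itemize}
\item[1)] $|\Psi-\psi|<\delta_0$ everywhere, and $\nabla_x\Psi\ne0$ on $S\times\PP$;
\item[2)] $\calL_\Psi$ has at least $N+r-1$ positive eigenvalues at every characteristic point in $S\times X$.
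\end{itemize}
\end{pro}
\begin{proof}
We look for
\[
\Psi=\psi(x)+\varepsilon u_0(x,[\zeta])+u_1([\zeta]),\qquad u_0\in C_0^\infty(\Omega\times\PP),\quad u_1\in C^\infty(\PP).
\]
The set $\Sigma$ of characteristic points in $S\times X$ is compact and does not depend on $u_1$. For small $\varepsilon$, the representatives \eqref{rep} stay in a fixed compact subset of $V\setminus0$. We call a function $u$ on $\PP$ \emph{$\kappa$-small} if $|u|\le\kappa$ and, at these representatives,
\[
|u_\zeta\cdot v|\le\kappa|v|,\qquad u_{\zeta\bar\zeta}(v,\bar v)\ge-\kappa|v|^2.
\]
No upper bound on $u_{\zeta\bar\zeta}$ is required.

\smallskip
\emph{Step 1.} We choose $u_0$, $\varepsilon$ and $\kappa>0$ so that the following holds for every $\kappa$-small $u_1$.
\begin{itemize}
\item[$(*)$] Let $(x,[\zeta])\in\Sigma$, let $\Pi$ be a Levi plane at $\zeta$, and let $T\ni\zeta$ be a linear subspace with $\Pi\cdot T=0$. Then $\calL_\Psi$ has at least $r+\dim T-1$ positive eigenvalues on the part of \eqref{tang} where $v\in T$.
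\end{itemize}

Suppose for the moment only that $\varepsilon u_0$ is small in $C^2$ and that $|\Psi_\zeta\cdot v|\le|v|$. Since $r$-positivity is open, there are $c>0$, depending only on $\psi,S,V$, and an $r$-dimensional subspace $\Pi_0\subset\Pi$ on which $\Psi_{xx}(w,\bar w)\ge c|w|^2$.

Put $\nu=\RE\zeta$ and $U=\{w:w\cdot\zeta=w\cdot\nu=0\}$. This space contains $\Pi$ and is invariant under conjugation. Let $\mathsf p$ be the orthogonal projection onto $U$. By ellipticity there is a uniformly bounded vector $e$ with $e\cdot\zeta=0$ and $e\cdot\nu=1$. For $\sigma>0$, consider the pairs $(w,\bar v)$ with
\[
w=w_0-\sigma\,\mathsf p\bar v-\overline{(\Psi_\zeta\cdot v)}\,e,\qquad w_0\in\Pi_0,\quad v\in T\cap T_{[\zeta]}\PP.
\]
They satisfy \eqref{tang} and form a space of dimension $r+\dim T-1$. Since $w_0\cdot v=0$, on this space we have
\begin{align*}
-\RE(w\cdot v)&\ge\sigma|\mathsf pv|^2-C|\Psi_\zeta\cdot v||v|,\\
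\Psi_{xx}(w,\bar w)&\ge\tfrac c2|w_0|^2-C\big(\sigma^2|\mathsf pv|^2+|\Psi_\zeta\cdot v|^2\big).
\end{align*}
Fix $\sigma$ with $C\sigma\le1/2$. Adding, we find $c_1,K>0$, depending only on $\psi,S,V$, such that
\[
\Psi_{xx}(w,\bar w)-\RE(w\cdot v)\ge2c_1|w|^2-K|\Psi_\zeta\cdot v||v|.
\]
As $\Psi_{x\zeta}=\varepsilon(u_0)_{x\zeta}$, formula \eqref{levi} gives, with $C_0$ depending also on $u_0$,
\begin{equation}\label{lower}
\calL_\Psi\ge c_1|w|^2+\Psi_{\zeta\bar\zeta}(v,\bar v)-K|\Psi_\zeta\cdot v||v|-C_0\varepsilon^2|v|^2.
\end{equation}

On the characteristic set of $\psi$ we have $\RE(\zeta\cdot\nabla\psi)=|\nabla\psi|^2\neq0$. Hence the function
\[
g=|\zeta|^2/|\zeta\cdot\nabla\psi(x)|^2
\]
is smooth on a compact neighborhood of that set in $\Omega\times\PP$, and $g_{\zeta\bar\zeta}(v,\bar v)\ge\gamma|v|^2$ there for some $\gamma>0$. Take $u_0=e^{Bg}$ on this neighborhood, with $B\gamma\ge1+K^2/4$. From
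\[
(u_0)_{\zeta\bar\zeta}(v,\bar v)=u_0\big(Bg_{\zeta\bar\zeta}(v,\bar v)+B^2|g_\zeta\cdot v|^2\big)
\]
we obtain
\[
(u_0)_{\zeta\bar\zeta}(v,\bar v)\ge K|(u_0)_\zeta\cdot v||v|+|v|^2.
\]
For small $\varepsilon$ the neighborhood contains $\Sigma$, and \eqref{lower} becomes
\[
\calL_\Psi\ge c_1|w|^2+\big(\varepsilon-C_0\varepsilon^2-(K+1)\kappa\big)|v|^2.
\]
We fix $\varepsilon$, and then $\kappa$, so small that the last coefficient is positive and that 1) holds. This proves $(*)$.

\smallskip
\emph{Step 2.} Take an algebraic Whitney stratification of $X$ compatible with its components~\cite{Wh}. Filtering by dimension gives closed algebraic sets
\[
X=X_0\supset X_1\supset\dots\supset X_m=\varnothing
\]
with each $X_i\setminus X_{i+1}$ smooth. Let $[\zeta]\in X_i\setminus X_{i+1}$, and let $T$ be the tangent space at $\zeta$ of the cone over $X_i$. Approach $\zeta$ by transversal points of the open stratum of a component of $V$. By Whitney's condition (a), every limit of their tangent spaces contains $T$. So there is a Levi plane $\Pi$ at $\zeta$ with $\Pi\cdot T=0$, and $(*)$ applies to $T$.

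We construct $u_1$ as a sum of $m$ functions, each $(\kappa/m)$-small, by descending induction on $i$. Suppose that the present $\Psi$ satisfies 2) on $\Sigma\cap(S\times X_{i+1})$. It then satisfies 2) on a compact neighborhood $\Sigma'$ of this set in $\Sigma$. The closure $\Sigma''$ of $\big(\Sigma\cap(S\times X_i)\big)\setminus\Sigma'$ is compact and lies over $X_i\setminus X_{i+1}$.

Let $f=(f_1,\dots,f_n)$ be homogeneous polynomials of a common degree $d$ that generate the ideal sheaf of $X_i$. Put
\[
\theta=\frac{|f(\zeta)|^2}{|\zeta|^{2d}},\qquad u=\delta\log\Big(1+\frac{A\theta}{\delta}\Big).
\]
On $X_i$ we have $du=0$. Adding $u$ to $\Psi$ therefore leaves \eqref{tang} unchanged there, and it adds to \eqref{levi} the form
\[
A\,|df(v)|^2/|\zeta|^{2d},
\]
which is independent of $\delta$. At a point of $\Sigma''$, this form vanishes exactly for $v\in T$, a condition of codimension $N-\dim T$ in \eqref{tang}. By $(*)$, for large $A$ the sum has at least
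\[
(r+\dim T-1)+(N-\dim T)=N+r-1
\]
positive eigenvalues. By compactness, one value of $A$ works on all of $\Sigma''$. We fix it.

Finally let $\delta\to0$. Then $u\to0$ uniformly. Since $|d\theta|\le C\sqrt\theta$, we have $|du|\le C\sqrt{A\delta}$. Since $\log(|\zeta|^{2d}+A|f|^2/\delta)$ is plurisubharmonic, we have $u_{\zeta\bar\zeta}(v,\bar v)\ge-C\delta|v|^2$. So $u$ is as small as we wish, in the sense defined above. By \eqref{levi} and \eqref{tang}, adding a sufficiently small $u$ preserves 2) on the compact set $\Sigma'$. Thus $\Psi+u$ satisfies 2) on $\Sigma\cap(S\times X_i)$, and the induction is complete.
\end{proof}

\subsection{Reduction of supports}

The following is a truncated version of Kashiwara's deformation lemma \cite[Proposition~2.7.2]{KS}.

\begin{lem}\label{morse}
Let $G$ be a bounded complex of sheaves on a manifold, and $\Psi$ a continuous function with $\{\Psi\le b\}$ compact. If $\calH^i_\Psi(G)_p=0$ whenever $i\le s$ and $a\le\Psi(p)\le b$, then $H^i_{\{a<\Psi\le b\}}(G)=0$ for $i\le s$.
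\end{lem}
\begin{proof}
Put $U_t=\{\Psi>t\}$ and $G_t=R\Gamma_{\{\Psi\le t\}}G$. We prove by induction on $i\le s$ that $H^i(U_{a'},G_b)=0$ for all $a'\in[a,b]$.

Let $\alpha$ be a class in this group, and let $t$ be the infimum of the $t'\in[a',b]$ with $\alpha|_{U_{t'}}=0$. By the inductive hypothesis, the $\varprojlim^1$ term for the union $U_t=\bigcup_{t'>t}U_{t'}$ vanishes. Hence $\alpha|_{U_t}=0$.

Suppose that $t>a'$. Then $\alpha$ comes from some $\beta\in H^i(U_{a'},G_t)$. On the compact set $\{\Psi=t\}$, the cohomology sheaves of $G_t$ vanish in degrees $\le i$. So $\beta$ vanishes on a neighborhood of that set. As $G_t$ is supported in $\{\Psi\le t\}$, the class $\beta$ vanishes on $U_{t'}$ for some $t'<t$. This contradicts the choice of $t$.
\end{proof}

For $\psi\in C^\infty(\Omega)$ we write $\Omega_t=\{\psi<t\}$.

\begin{teo}\label{shell}
Let $V$ be an elliptic cone and $a<b$. Assume that $\{\psi\le b\}$ is compact and that $\psi$ is $r$-positive for $V$ on $\{a\le\psi\le b\}$. Then every system $M'$ with characteristic variety contained in $V$ satisfies
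\[
\Ext^i_R\big(M',\calD(\Omega_b)/\calD(\Omega_a)\big)=\Ext^i_R\big(M',\calE'(\Omega_b)/\calE'(\Omega_a)\big)=0\qquad\text{for }i\le r.
\]
\end{teo}
\begin{proof}
Let $G$ be as in Lemma~\ref{local}. By \eqref{qis} and Proposition~\ref{radon}, both groups are isomorphic to
\[
H_c^{i+N-1}\big((\Omega_b\setminus\Omega_a)\times\PP,\,G\big).
\]
Take a flabby resolution of $G$. A class in this group is represented by a cochain $\alpha$ with compact support in $\Omega_b\times\PP$, whose differential has compact support in $\Omega_a\times\PP$.

Choose $\delta_0>0$ so that $\psi\le b-3\delta_0$ on $\supp\alpha$, $\psi\le a-3\delta_0$ on $\supp d\alpha$, and $\psi$ is $r$-positive on $S=\{a-3\delta_0\le\psi\le b\}$. Let $\Psi$ be given by Proposition~\ref{pert}, and put $a'=a-2\delta_0$, $b'=b-2\delta_0$. Then $\alpha$ defines a class in $H^{i+N-1}_{\{a'<\Psi\le b'\}}(G)$. This group vanishes by Lemmas~\ref{local} and~\ref{morse} with $s=N+r-1$.

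So $\alpha$ is the sum of a cochain supported in $\{\Psi\le a'\}$ and of the differential of a cochain supported in $\{\Psi\le b'\}$. These sets are compact in $\Omega_a\times\PP$ and in $\Omega_b\times\PP$ respectively. Hence the class of $\alpha$ is zero.
\end{proof}

\section{Existence and extension theorems}\label{Ex}

In the next two subsections, $M$ is an elliptic system and $q\ge1$. We assume that $\Omega$ has a smooth exhaustion function $\psi$ that is strictly $q$-pseudoconvex for $M$ on $\{\psi\ge t_0\}$. This includes every bounded strictly $q$-pseudoconvex domain $\{\varrho<0\}$, with $\psi=-\log(-\varrho)$.

\subsection{Finiteness of the cohomology}

\begin{pro}\label{fin}
The space $H^j(\Omega,M)$ is finite dimensional for $j\ge q$.
\end{pro}
\begin{proof}
The transpose of the compatibility complex is $\check F_\bullet\otimes_R\calE'(\Omega)$, where the accent denotes the substitution $\zeta\mapsto-\zeta$. Call its differential $Q$. The module $\check M$ has the same cones $V_k$ as $M$. For any $R$-module $E$ there is a spectral sequence
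\[
\Ext^i_R\big(\Ext^k_R(\check M,R),E\big)\ \Longrightarrow\ \Tor^R_{k-i}(\check M,E).
\]
Apply Theorem~\ref{shell} to $\Ext^k_R(\check M,R)$, with $V=V_k$ and $r=k-q$. For $j\ge q$ and $t_0\le a<b$ we obtain the following property, and its analogue with $\calE'$ in place of $\calD$.
\begin{itemize}
\item[(R)] If $S\in\calD(\Omega_b)^{b_j}$ and $\supp QS\subset\Omega_a$, then $S=S'+QS''$, where $S'\in\calD(\Omega_a)^{b_j}$ and $S''\in\calD(\Omega_b)^{b_{j+1}}$.
\end{itemize}

An elliptic polynomial annihilating $\check M$ is homotopic to zero on $\check F_\bullet$. Convolving the homotopy with a parametrix, we get
\begin{equation}\label{hom}
S=Q\mathsf hS+\mathsf hQS+\rho*S.
\end{equation}
Here $\rho$ is a test function and $\mathsf h$ is the convolution with a matrix of distributions. Both are supported in a ball about $0$, which we may take as small as we like.

Fix $j\ge q$ and $a\ge t_0$. Let $\calD_t$ be the Fr\'echet space of smooth chains supported in $\{\psi\le t\}$, with the $C^k$ norms $\|\cdot\|_k$. Let $Y_t$ be the closed subspace of those $S\in\calD_t$ of degree $j$ with $QS\in\calD_a$. We take the ball so small that the convolutions map $\calD_{a+1}$ into $\calD_{a+2}$. By (R), the map
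\[
\Phi:\{(S',S'')\in Y_{a+1}\times\calD_{a+3}:S'+QS''\in Y_{a+2}\}\longrightarrow Y_{a+2},\qquad\Phi(S',S'')=S'+QS'',
\]
is a surjection of Fr\'echet spaces.

\smallskip
\emph{The homology in degree $j$ is finite dimensional.} Let $Z$ be the space of cycles in $Y_{a+2}$. On $\Phi^{-1}(Z)$, the map $(S',S'')\mapsto\rho*S'\in Z$ is compact. By \eqref{hom}, its difference with $\Phi$ takes values in the boundaries. A compact perturbation of a surjection of Fr\'echet spaces has a range of finite codimension~\cite{Sc}. So the boundaries have finite codimension in $Z$. By (R) and \eqref{hom}, every cycle in $\calE'(\Omega)^{b_j}$ is homologous to an element of $Z$. This proves the claim.

\smallskip
\emph{The space $Q\calD(\Omega)^{b_j}\cap\calD_a$ is closed in $\calD_a$.} By (R), this space is $QY_{a+2}$. By the open mapping theorem there is $k$ such that every $S\in Y_{a+2}$ equals $\Phi(S',S'')$ with $\|S'\|_0\le C\|S\|_k$. Put $\tilde S=\rho*S'+\mathsf hQS$. Then $\tilde S\in Y_{a+2}$, $Q\tilde S=QS$, and for a fixed $l_0$ and all $l$,
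\begin{equation}\label{reg}
\|\tilde S\|_l\le C_l\big(\|S\|_k+\|QS\|_{l+l_0}\big).
\end{equation}
Let $[S]$ be the distance from $S$ to $Z$ in the norm $\|\cdot\|_k$. By \eqref{reg}, if $[S_n]$ is bounded and $QS_n$ converges in $\calD_a$, then $S_n$ has a subsequence that converges in $Y_{a+2}$ after correction by cycles.

Now suppose that $QS_n\to T$. If $[S_n]\to\infty$ along a subsequence, apply the last remark to $S_n/[S_n]$. The corrected sequence converges to a cycle while staying at distance $1$ from $Z$, which is absurd. So $[S_n]$ is bounded, and the same remark gives $T\in QY_{a+2}$.

\smallskip
\emph{Conclusion.} Let $T_n=QS_n$ converge weakly to $T$ in $\calE'(\Omega)^{b_{j-1}}$. The supports of the $T_n$ lie in a fixed compact set. By (R) we may assume the same for the $S_n$. If the ball is small, $\rho*T_n=Q(\rho*S_n)$ converges to $\rho*T$ in some $\calD_a$. So $\rho*T$ is a boundary, and by \eqref{hom} so is $T$.

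Thus the range of the transpose of $P_{j-1}$ is sequentially weak$^*$ closed. It is weak$^*$ closed by the Krein--\v Smulian theorem, since $\calE(\Omega)$ is a separable Fr\'echet space. By the closed range theorem, the range of $P_{j-1}$ is the annihilator of the cycles of degree $j$. Hence $H^j(\Omega,M)$ embeds in the dual of the homology in degree $j$, which is finite dimensional.
\end{proof}

\subsection{Solvability of the system}

The spaces $H^j(\Omega,M)$ are $R$-modules. Once they are known to be finite dimensional, this structure reduces their vanishing to topology.

\begin{teo}\label{main}
Let $M$ be an elliptic system of projective dimension $\ell$, and $q\ge1$. Let $\Omega\subset\RR^N$ be an open set with a smooth exhaustion function that is strictly $q$-pseudoconvex for $M$ outside a compact set. Then $H^j(\Omega,M)$ is finite dimensional for $j\ge q$, and the following conditions are equivalent:
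\begin{itemize}
\item[a)] $H^j(\Omega,M)=0$ for all $j\ge q$;
\item[b)] $H^a(\Omega,\CC)=0$ for all $a\ge N-\ell+q$.
\end{itemize}
If $V_\ell\ne\{0\}$, both conditions hold.
\end{teo}
\begin{proof}
Finiteness is Proposition~\ref{fin}. Let $C=\Hom_R(F_\bullet,\calE(\Omega))$ and $\zeta\in\CC^N$. The Koszul resolution of $\CC_\zeta$ identifies $\calE(\Omega)\otimes^L_R\CC_\zeta$ with the de Rham complex of $\Omega$, conjugated by $e^{x\cdot\zeta}$ and shifted by $N$. Hence
\begin{equation}\label{kun}
H^j(C\otimes^L_R\CC_\zeta)\simeq\bigoplus_{a+k=j+N}H^a(\Omega,\CC)\otimes_\CC\Ext^k_R(M,\CC_\zeta).
\end{equation}
If a) holds, the left side vanishes for $j\ge q$. Taking $\zeta\in A_\ell$ gives b).

If a) fails, let $j\ge q$ be the largest degree with $H^j(C)\ne0$. The left side of \eqref{kun} is then $H^j(C)\otimes_R\CC_\zeta$. A nonzero $R$-module of finite dimension has some $\CC_\zeta$ as a quotient. For this $\zeta$ the right side is nonzero, so $H^a(\Omega,\CC)\ne0$ for some $a\ge N+j-\ell$. Thus b) fails.

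Finally assume $V_\ell\ne\{0\}$. If $\ell<q$, condition b) is trivial, so let $\ell\ge q$. The open set $\Omega$ retracts by deformation onto the compact manifold with boundary $K=\{\psi\le t_0\}$. Choose $\zeta\in V_\ell$ with $|\RE\zeta|=1$, and a Levi plane at $\zeta$. It shows that, at the points of ${\rm b}K$ with outer normal $\RE\zeta$, the form $\psi''$ has at least $\ell-q$ positive eigenvalues on the tangent space. By compactness, the same is true for all normals near $\RE\zeta$.

Choose such a normal $\nu$ so that $\pm\nu$ are regular values of the Gauss map of ${\rm b}K$. Morse theory for the function $-x\cdot\nu$ on $K$ gives a cell complex with the homotopy type of $K$. It has one cell for each boundary point with outer normal $\nu$, whose dimension is the index of $\psi''$ on the tangent space. This index is at most $N-1-(\ell-q)$, and b) follows.
\end{proof}

\begin{cor}\label{CM}
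Let $M$ be an elliptic Cohen--Macaulay system with characteristic variety $V\ne\{0\}$. Its compatibility complex is exact on every smoothly bounded domain whose second fundamental form is positive definite on the Levi planes of $V$.
\end{cor}

\begin{rem}
In general, condition {\rm b)} is a real restriction. For pluriharmonic functions in $\CC^n$, $n\ge2$, one has $N=2n$ and $\ell=2n-1$. With $q=1$, condition {\rm b)} becomes $H^a(\Omega,\CC)=0$ for $a\ge2$, the familiar obstruction for the $\partial\overline\partial$-complex.
\end{rem}

\subsection{Local extension of solutions}

\begin{teo}\label{ext}
Let $M$ be an elliptic system whose characteristic variety $V$ has codimension at least $2$. Let $\psi$ be $1$-positive for $V$ at $p$, with $\psi(p)=0$. For every neighborhood $B$ of $p$ there is a neighborhood $B'\subset B$ of $p$ with the following property: every solution of $P_0u=0$ on $B\cap\{\psi>0\}$ agrees on $B'\cap\{\psi>0\}$ with a solution on $B'$.
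\end{teo}
\begin{proof}
Let $p=0$ and $\nu=\nabla\psi(0)$, with $|\nu|=1$. Fix $\eta>0$ so that $\psi_1=\psi-\eta|x|^2$ is still $1$-positive at $0$. For small $\rho>0$, put $\tau=\eta\rho^2$ and $\psi_2=|x|^2/\rho-4\rho$.

On the ball $|x|<3\rho$, let $\phi$ be a regularized maximum of $\psi_1$ and $\psi_2$. We take it between $\max(\psi_1,\psi_2)$ and $\max(\psi_1,\psi_2)+\tau$, and equal to the maximum where $|\psi_1-\psi_2|\ge\tau$. Then $\{\phi\le\tau\}$ is compact, and $\phi=\psi_1$ for $|x|\le3\rho/2$. At each point there is $\theta\in[0,1]$ with
\[
\nabla\phi=\theta\nabla\psi_1+(1-\theta)\frac{2x}\rho,\qquad\phi''\ge\theta\psi_1''+(1-\theta)\frac2\rho\,\mathrm{Id}.
\]

We claim that $\phi$ is $1$-positive on $\{|\phi|\le\tau\}$. On this set, $\theta<1$ implies $|x|=2\rho+O(\rho^2)$, and $\theta>0$ implies $x\cdot\nu=O(\rho^2)$. Hence $\nabla\phi\ne0$. Let $K$ be a bound for the norm of $\psi_1''$. If $1-\theta>K\rho$, then $\phi''$ is positive definite, and this suffices because the Levi planes are nonzero. Otherwise $\nabla\phi=\nu+O(\rho)$ and $\phi''\ge\psi_1''(0)-O(\rho)$, and the claim follows by openness.

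Given $u$, put $v=\chi(\psi)u$, where $\chi=0$ near $(-\infty,0]$ and $\chi=1$ on $[\tau/8,\infty)$. Let $\chi_0$ be a cutoff function equal to $1$ for $|x|\le\rho$ and supported in $|x|<3\rho/2$. Then $g=\chi_0P_0v$ is supported in $\{\phi<\tau/4\}$. Moreover $P_1g$ is supported where $|x|\ge\rho$ and $\psi\le\tau/8$, hence in $\{\phi<-\tau/2\}$. Theorem~\ref{shell}, with $i=r=1$, gives
\[
g=g'+P_0v',\qquad\supp g'\subset\{\phi<-\tau/2\},\quad\supp v'\subset\{\phi<\tau/4\}.
\]
So $v-v'$ is a solution on $B'=\{|x|<\rho/2,\ \phi>-\tau/2\}$. This neighborhood of $0$ contains the connected set $\{|x|<\rho/2,\ \psi>0\}$. Near the point $\rho\nu/4$ we have $v-v'=u$. Since solutions are real analytic, $v-v'=u$ on the whole connected set.
\end{proof}

\subsection{Two applications to quaternionic analysis}

Let $n\ge2$. On $\HH^n$ consider the Cauchy--Riemann--Fueter operator
\[
\overline{\mathfrak D}u=(\partial u/\partial\bar q_1,\dots,\partial u/\partial\bar q_n),
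\]
whose null solutions are the \emph{$\HH$-holomorphic} functions. Identify $\HH\otimes\CC$ with the $2\times2$ complex matrices. The characteristic variety is then the cone of $2n\times2$ matrices of rank at most one, that is
\[
V=\bigcup_{\mathsf u}V_{\mathsf u},\qquad V_{\mathsf u}=\{a+\sqrt{-1}\,a\mathsf u:a\in\HH^n\},
\]
where $\mathsf u$ runs over the imaginary unit quaternions. Its codimension is $2n-1$. This is also the projective dimension~\cite{ALPS,ABLSS}, so the system is Cohen--Macaulay.

The tangent space of $V$ at $\zeta=\nu+\sqrt{-1}\,\nu\mathsf u$ is spanned by $V_{\mathsf u}$ and by the vectors $\nu\mathsf u'$, with $\mathsf u'$ imaginary and orthogonal to $\mathsf u$. Since $V_{\mathsf u}$ is its own annihilator, the Levi plane at $\zeta$ consists of the vectors $w=b+\sqrt{-1}\,b\mathsf u$ with $b\perp\nu\HH$. For these vectors,
\begin{equation}\label{quat}
\psi''(w,\bar w)=\psi''(b,b)+\psi''(b\mathsf u,b\mathsf u).
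\end{equation}
Corollary~\ref{CM} now specializes as follows.

\begin{cor}
Let $\Omega=\{\psi<0\}\Subset\HH^n$ have smooth boundary. Assume that \eqref{quat} is positive at each boundary point, for all $\mathsf u$ and all nonzero $b\perp(\nabla\psi)\HH$. Then $\overline{\mathfrak D}u=g$ has a smooth solution on $\Omega$ for every smooth $g$ satisfying the compatibility conditions.
\end{cor}

For $n=2$, the jump theorem of~\cite{MPT} therefore holds on these domains, since its proof uses convexity only to solve this system.

Recall that $\Omega$ is \emph{$\HH$-convex} if, for every compact $K\subset\Omega$, the hull
\[
\widehat K=\{p\in\Omega:|f(p)|\le\sup\nolimits_K|f|\text{ for all $\HH$-holomorphic $f$ on }\Omega\}
\]
is compact. Domains of $\HH$-holomorphy are $\HH$-convex~\cite{Pe}, and the converse is the first open problem of~\cite{MPT}. Write $x_\alpha$ and $y_\alpha$ for the real coordinates of $q_1$ and $q_2$, and put
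\[
\varphi=y_0+3x_0^2-x_1^2-x_2^2-x_3^2.
\]

\begin{cor}\label{CT}
Let $B\subset\HH^n$ be a small ball centered at $0$. The domain $\Omega=B\cap\{\varphi<0\}$ is $\HH$-convex, but every $\HH$-holomorphic function on $\Omega$ extends to a fixed neighborhood of the boundary point $0$. In particular, $\Omega$ is not a domain of $\HH$-holomorphy.
\end{cor}
\begin{proof}
Let $p\in\widehat K$, and let $f$ be $\HH$-holomorphic on $\HH^n$. Letting $t\to+\infty$ in the inequality $|t+f(p)|\le\sup_K|t+f|$ gives $\RE f(p)\le\sup_K\RE f$.

Every real linear function is the real part of an $\HH$-holomorphic one: use $x_0+{\sf i}x_1$ and $x_\alpha-x_0{\sf i}_\alpha$, $\alpha=1,2,3$, in each variable. The function $\varphi$ is the real part of
\[
y_0+{\sf i}y_1+3x_0^2-|\IM q_1|^2+2x_0\IM q_1,
\]
which is $\HH$-holomorphic by direct differentiation. So $\widehat K$ lies in the convex hull of $K$ and in $\{\varphi\le\max_K\varphi\}$. The intersection of these two sets is a compact subset of $\Omega$, and $\Omega$ is $\HH$-convex.

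Now put $\psi=-\varphi$. The vector $\nabla\psi(0)$ lies in the $q_2$-line. Given $\mathsf u$, take $b=(\mathsf u',0,\dots,0)$, where $\mathsf u'$ is an imaginary unit orthogonal to $\mathsf u$. Then $\mathsf u'\mathsf u$ is also an imaginary unit, and \eqref{quat} equals $4$. Hence $\psi$ is $1$-positive for $V$ at $0$, and Theorem~\ref{ext} applies.
\end{proof}

\section{Necessity of the Levi condition}\label{Ne}

Let $\Omega=\{\psi<0\}$ be a bounded domain. We take $\psi$ smooth on $\RR^N$, equal to a positive constant outside a compact set, and with $d\psi\ne0$ on $\{\psi=0\}$. By a \emph{nearby domain} we mean a set $\{\psi'<0\}$, with $\psi'$ smooth and sufficiently close to $\psi$ in the $C^2$ norm.

\begin{teo}\label{nec}
For a homogeneous elliptic system $M$ and $q\ge1$, the following conditions are equivalent:
\begin{itemize}
\item[a)] $\Omega$ is strictly $q$-pseudoconvex for $M$;
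\item[b)] $H^j(\Omega',M)$ is finite dimensional for all $j\ge q$ and all nearby domains $\Omega'$.
\end{itemize}
If $V_\ell\ne\{0\}$, they are also equivalent to
\begin{itemize}
\item[c)] $H^j(\Omega',M)=0$ for all $j\ge q$ and all nearby domains $\Omega'$.
\end{itemize}
\end{teo}
\begin{proof}
Condition a) is open, so by Theorem~\ref{main} we only have to show that b) implies a). We adapt the classes with poles of Andreotti and Norguet~\cite{ANo}. Assume that b) holds and a) fails.

\smallskip
\emph{Step 1: reduction to a generic point.} There are a boundary point $p$, an integer $k>q$, and an irreducible component $W$ of $V_k=A_k$, such that $\psi''(p)$ has fewer than $k-q$ positive eigenvalues on a Levi plane of $W$ at some $\zeta$ with $\RE\zeta=\nabla\psi(p)$. Let $d=\dim W$, so that $k\le N-d$.

We may change the $2$-jet of $\psi$ at $p$ slightly without losing b). First we subtract a small multiple of $|x-p|^2$ near $p$. The failure of a) then persists under all sufficiently small changes of the jet and of the Levi plane. So we can arrange that
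\begin{itemize}
\item[i)] $\zeta$ is a transversal point of $W$, and the matrices $P_j$ have constant rank on $W$ near $\zeta$;
\item[ii)] $\psi''(p)$ is nondegenerate on $\Pi_\zeta$ and on $U=\{w:w\cdot\zeta=w\cdot\RE\zeta=0\}$.
\end{itemize}
As $\dim\Pi_\zeta=N-d-1$, the form $\psi''(p)$ has at least $N-d-k+q$ negative eigenvalues on $\Pi_\zeta$.

Let $X_W\subset\PP$ be the projectivization of $W$. Near $o=(p,[\zeta])$, the manifold $Y=\RR^N\times X_W$ has coordinates $(y,z)\in\RR^{N-2}\times\CC^d$ in which $\mu|_Y$ is the projection. Let $\calT_W$ be the sheaf of holomorphic functions of $z$ on $Y$. By \eqref{levi}, the Levi form of $\psi$ on $Y$ at $o$ is
\[
\psi''(w,\bar w)-\RE(w\cdot v),\qquad w\in U,\quad v\in T_\zeta W/\CC\zeta.
\]
By transversality, the pairing $w\cdot v$ has no kernel in $v$, and its kernel in $w$ is $\Pi_\zeta$. So the form is nondegenerate, and its number $m$ of negative eigenvalues is $d-1$ plus that of $\psi''$ on $\Pi_\zeta$. Thus
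\begin{equation}\label{index}
m\ge N-1-k+q\ge1.
\end{equation}

By ii) and the Morse lemma with parameters, we can split off the variables $y$. After a further holomorphic change of $z$, we have coordinates $y=(y',y'')$ and $z=(z_0,z',z'')$, centered at $o$, in which
\begin{equation}\label{normal}
\psi=\RE z_0+|y''|^2+|z''|^2-|y'|^2-|z'|^2+O(|z_0||z|+|z|^3).
\end{equation}
The number of real variables $y'$ and the number of complex variables $z'$ add up to $m$. Put $D=\{y'=0,\ z'=0,\ z_0=0\}$, in a small coordinate neighborhood of $o$. On $D$ we have $\psi\ge\frac12(|y''|^2+|z''|^2)$. So, if $\Omega'=\{\psi<\varepsilon\}$ with $\varepsilon>0$ small, the set $D\cap(\Omega'\times\PP)$ is closed in $\Omega'\times\PP$ and disjoint from $\Omega\times\PP$.

\smallskip
\emph{Step 2: a finite dimensional space.} Take $F_\bullet$ graded, and let $F'_\bullet$ be a finite graded free resolution of $R/I(W)$. Put
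\[
C=\Hom_R(F_\bullet,R)\otimes_RF'_\bullet.
\]
Since $F'_\bullet$ sits in cohomological degrees $\le0$, condition b) shows that $C\otimes\calE(\Omega)$ and $C\otimes\calE(\Omega')$ have finite dimensional cohomology in degrees $\ge q$. By \eqref{qis} and Proposition~\ref{radon},
\begin{equation}\label{rel}
\dim H^i(\Omega'\times\PP,\,\Omega\times\PP;\,C\otimes\calT)<\infty\qquad\text{for }i\ge N+q.
\end{equation}

Shift the grading so that each summand $R(a)$ of $C$ has $a\ge-N$. Let $G$ be the complex obtained from $C$ by replacing $R(a)$ with $\calT_a$, the polynomials now acting by multiplication. The maps $\partial_t^{a+N}:\calT_a\to\calT$ define a surjection of complexes $G\to C\otimes\calT$. The terms of its kernel are the polynomials in $t$ of bounded degree, so they are inverse images of vector bundles on $\PP$. These have finite dimensional cohomology on $\Omega\times\PP$ and on $\Omega'\times\PP$. Hence \eqref{rel} also holds with $G$ in place of $C\otimes\calT$.

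The complex of sheaves on $\PP$ associated with $C$ is quasi-isomorphic to the restriction to $X_W$ of the complex of vector bundles given by the $P_j$. By i), near $[\zeta]$ this restriction is the direct sum of its cohomology bundles and of an exact complex. The bundle in degree $k$ is nonzero, because $\zeta\in A_k$. So, near $o$, the complex $\calT_W[-k]$ is a direct summand of $G$ in the derived category.

By the choice of $\varepsilon$, the natural map
\begin{equation}\label{nat}
H^{m+1}_D(\calT_W)\longrightarrow\calH^{m+1}_{\{\psi\ge0\}}(\calT_W)_o
\end{equation}
now factors through $H^{m+1+k}(\Omega'\times\PP,\Omega\times\PP;G)$. By \eqref{index} we have $m+1+k\ge N+q$. Therefore \eqref{nat} has finite rank.

\smallskip
\emph{Step 3: infinitely many classes.} Write $s=(y',z')$ and $\sigma=(y'',z_0,z'')$. Let $\phi$ be a polynomial in $1/z_0$ without constant term, regarded as a principal value. Consider the current of degree $m$
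\[
f_\phi=\phi(z_0)\,\delta(s)\,dy'\wedge d\bar z'.
\]
The current $\mathsf Df_\phi$ is supported in $D$, and it defines a class in $H^{m+1}_D(\calT_W)$. Suppose that \eqref{nat} annihilates this class. Since $m\ge1$, this means that $f_\phi=\mathsf Dg$ on $B\cap\{\psi<0\}$, for some neighborhood $B$ of $o$ in $Y$ and some current $g$.

Let $\chi(s)$ be a cutoff function with small support, equal to $1$ near $0$. By \eqref{normal}, there is a ball $B_1$ about $\sigma=0$ such that $\supp d\chi\times B_1\subset B\cap\{\psi<0\}$. Integration over the variables $s$ defines a distribution on $B_1$,
\[
\Phi(\sigma)=\int_s\mathsf D\chi\wedge g\wedge dz'.
\]
By Stokes' theorem, $\mathsf D\Phi=\pm\int_s\mathsf D\chi\wedge f_\phi\wedge dz'=0$. So $\Phi$ is a holomorphic function of $(z_0,z'')$ on $B_1$.

Again by \eqref{normal}, near a point $\sigma=(0,z_0,0)$ with $z_0$ small and negative, all of $\supp\chi\times\{\sigma\}$ lies in $\{\psi<0\}$. There Stokes' theorem applies to $\chi g$, and it gives
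\[
\Phi=-\int_s\chi f_\phi\wedge dz'=c\,\phi(z_0),\qquad c\ne0.
\]
Hence $\phi$ has no pole at $0$, that is, $\phi=0$. So \eqref{nat} has infinite rank, which contradicts Step~2.
\end{proof}

\section{Appendix: Two octonionic variables}

The octonionic Cauchy--Riemann--Fueter system of~\cite{MPT} is homogeneous and elliptic in any number of variables, so Theorems~\ref{main} and~\ref{nec} apply to it. We make the Levi condition explicit in $\OO^2$.

Write $\zeta=(\zeta_1,\zeta_2)\in\CC^8\times\CC^8$, and let $D_h$ be the matrix of left multiplication by $\zeta_h$. Then
\begin{equation}\label{cliff}
D_hD_k^t+D_kD_h^t=D_h^tD_k+D_k^tD_h=2\,\zeta_h\cdot\zeta_k.
\end{equation}
It follows that the operators
\begin{gather*}
P_0u=(D_1u,D_2u),\qquad P_2(k_1,k_2)=D_1^tk_1+D_2^tk_2,\\
P_1(g_1,g_2)=\big(D_1D_2^tg_2-(\zeta_2\cdot\zeta_2)g_1,\ D_2D_1^tg_1-(\zeta_1\cdot\zeta_1)g_2\big)
\end{gather*}
form a complex with ranks $8,16,16,8$. The equation $P_1g=0$ is the compatibility condition of~\cite{MPT}. Consider the cone
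\[
V=\{\zeta_1\cdot\zeta_1=\zeta_1\cdot\zeta_2=\zeta_2\cdot\zeta_2=0\}.
\]
It is irreducible of codimension $3$, and it is singular where $\zeta_1$ and $\zeta_2$ are proportional.

Outside $V$, relation \eqref{cliff} shows that $P_0$ is injective, $P_2$ is surjective, and $P_1$ has rank at least $8$. So the complex is exact at each point outside $V$. By the acyclicity lemma~\cite{PS}, its transpose is a free resolution of length $3$. The system is therefore Cohen--Macaulay, with characteristic variety $V$.

At a smooth point of $V$, the conormal vectors are $(\alpha\zeta_1+\beta\zeta_2,\ \beta\zeta_1+\gamma\zeta_2)$, with $\alpha,\beta,\gamma\in\CC$. They belong to $V$, so all Levi planes are contained in $V$. Corollary~\ref{CM} gives the following.

\begin{teo}
Let $\Omega=\{\psi<0\}\Subset\OO^2$ have smooth boundary. Assume that, at each boundary point, $\psi''(w,\bar w)>0$ for all nonzero $w\in V$ with $w\cdot\nabla\psi=0$. Then, for $g$ smooth on $\Omega$, the octonionic system $P_0u=g$ has a smooth solution if and only if $P_1g=0$.
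\end{teo}

\begin{thebibliography}{ABLSS}

\bibitem[ABLSS]{ABLSS} W.~W. Adams, C.~A. Berenstein, P.~Loustaunau, I.~Sabadini and D.~C. Struppa, \emph{Regular functions of several quaternionic variables and the Cauchy--Fueter complex}, J. Geom. Anal. \textbf{9} (1999), 1--15.

\bibitem[ALPS]{ALPS} W.~W. Adams, P.~Loustaunau, V.~P. Palamodov and D.~C. Struppa, \emph{Hartog's phenomenon for polyregular functions and projective dimension of related modules over a polynomial ring}, Ann. Inst. Fourier \textbf{47} (1997), 623--640.

\bibitem[AG]{AG} A.~Andreotti and H.~Grauert, \emph{Th\'eor\`emes de finitude pour la cohomologie des espaces complexes}, Bull. Soc. Math. France \textbf{90} (1962), 193--259.

\bibitem[AN]{AN} A.~Andreotti and M.~Nacinovich, \emph{Analytic convexity}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{7} (1980), 287--372.

\bibitem[ANo]{ANo} A.~Andreotti and F.~Norguet, \emph{Probl\`eme de Levi et convexit\'e holomorphe pour les classes de cohomologie}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{20} (1966), 197--241.

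\bibitem[DS]{DS} A.~D'Agnolo and P.~Schapira, \emph{Leray's quantization of projective duality}, Duke Math. J. \textbf{84} (1996), 453--496.

\bibitem[De]{De} J.-P. Demailly, \emph{Cohomology of $q$-convex spaces in top degrees}, Math. Z. \textbf{204} (1990), 283--295.

\bibitem[Eh]{Eh} L.~Ehrenpreis, \emph{Fourier analysis in several complex variables}, Wiley, 1970.

\bibitem[HP]{HP} G.~M. Henkin and P.~L. Polyakov, \emph{Residual $\overline\partial$-cohomology and the complex Radon transform on subvarieties of $\CC P^n$}, arXiv:1012.4438.

\bibitem[Ho]{Ho} L.~H\"ormander, \emph{Linear partial differential operators}, Springer, 1963.

\bibitem[KK]{KK} M.~Kashiwara and T.~Kawai, \emph{On the boundary value problem for elliptic system of linear differential equations.~I}, Proc. Japan Acad. \textbf{48} (1972), 712--715.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

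\bibitem[Ka]{Ka} T.~Kawai, \emph{Finite-dimensionality of cohomology groups attached to systems of linear differential equations}, J. Math. Kyoto Univ. \textbf{13} (1973), 73--95.

\bibitem[MPT]{MPT} M.~Maggesi, D.~Pertici and G.~Tomassini, \emph{Extension and tangential CRF conditions in quaternionic analysis}, Ann. Mat. Pura Appl. \textbf{199} (2020).

\bibitem[Ma]{Ma} B.~Malgrange, \emph{Syst\`emes diff\'erentiels \`a coefficients constants}, S\'eminaire Bourbaki, Exp.~246, 1962/63.

\bibitem[Pa]{Pa} V.~P. Palamodov, \emph{Linear differential operators with constant coefficients}, Springer, 1970.

\bibitem[Pe]{Pe} D.~Pertici, \emph{Trace theorems for regular functions of several quaternion variables}, Forum Math. \textbf{3} (1991), 461--478.

\bibitem[PS]{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

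\bibitem[Pt]{Pt} M.~Peternell, \emph{Algebraische Variet\"aten und $q$-vollst\"andige komplexe R\"aume}, Math. Z. \textbf{200} (1989), 547--581.

\bibitem[SKK]{SKK} M.~Sato, T.~Kawai and M.~Kashiwara, \emph{Microfunctions and pseudo-differential equations}, Lecture Notes in Math. \textbf{287}, Springer, 1973, 265--529.

\bibitem[Sc]{Sc} L.~Schwartz, \emph{Homomorphismes et applications compl\`etement continues}, C. R. Acad. Sci. Paris \textbf{236} (1953), 2472--2473.

\bibitem[W1]{W1} W.~Wang, \emph{The Neumann problem for the $k$-Cauchy--Fueter complex over $k$-pseudoconvex domains in $\RR^4$ and the $L^2$ estimate}, J. Geom. Anal. \textbf{29} (2019); arXiv:1704.02856.

\bibitem[W2]{W2} W.~Wang, \emph{On the boundary complex of the $k$-Cauchy--Fueter complex}, arXiv:2210.13656.

\bibitem[Wh]{Wh} H.~Whitney, \emph{Tangents to an analytic variety}, Ann. of Math. \textbf{81} (1965), 496--549.

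\end{thebibliography}

\end{document}
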